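\documentclass[prd,12pt,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\def\cM{{\cal M}}
\def\cA{{\cal A}}
\def\cV{{\cal V}}
\def\cT{{\cal T}}
\def\cI{{\cal I}}
\def\Tr{{\rm Tr}\,}

\begin{document}

\title{The radiative $H^\pm W^\mp Z$ interaction for any number of doublets\\ and its observability at the high energy upgrade of the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a scalar sector made of doublets, the $H^\pm W^\mp Z$ coupling $F$ first arises at one loop. Models with two or three doublets have been found to give $|F|\lesssim 0.03$, below the reach of a 27 TeV $pp$ collider. We treat an arbitrary number $N$ of doublets, in the alignment limit and at leading order in the gauge couplings. We reduce the scalar-loop amplitude to a single integral and show that it cannot be increased at will. If no new scalar is lighter than $M_{H^+}/2$, tree-level unitarity gives $|F|\le(598~{\rm GeV}/M_{H^+})^2$ for every $N$, and the coefficient is optimal within a factor of two. We also construct models that the collider can reach. With six (eight) doublets and $M_{H^+}=500$ GeV, they have a one-loop $|F|\ge0.074$ ($0.089$), an absolutely stable vacuum and a dominant $H^\pm\to W^\pm Z$ decay. Both values exceed the $5\sigma$ threshold implied by the published vector boson fusion analysis.
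\end{abstract}
\maketitle

\section{Introduction}

The scalar found at the Large Hadron Collider (LHC) in 2012~\cite{higgs} has so far behaved like the Higgs boson of the Standard Model (SM). The data, however, do not fix the number of scalar multiplets. Any further doublet or triplet brings a charged scalar $H^+$, and its coupling $F$ to $W^-Z$ helps to tell the two apart. This coupling is present at the tree level in triplet models such as that of Georgi and Machacek (GM)~\cite{GM}, but not when there are only doublets~\cite{GrifolsMendez}.

The loop-induced coupling has been computed in several versions of the two-Higgs doublet model (2HDM)~\cite{Capdequi,Kanemura97,Abbas,KanemuraMura,Khater}. It is also known after adding one inert doublet~\cite{Moretti}, one colour-octet doublet~\cite{Octet} or a third active doublet~\cite{ThreeHDM}. The largest values we are aware of are $|F|\simeq0.01$ for the 2HDM, 0.025 with the octet and 0.03 with the inert doublet, as collected in Ref.~\cite{HELHC}. A third active doublet roughly doubles the 2HDM value. Model-independent unitarity bounds exist for the tree-level coupling~\cite{Grinstein,LoganRentala}, but they do not constrain the radiative one.

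Adhikary, Chakrabarty, Chakraborty and Lahiri~\cite{HELHC} determined the sensitivity to $F$ of the 27 TeV high-energy LHC (HE-LHC) with 15 ab$^{-1}$. They found vector boson fusion (VBF) to be the best production mode, and concluded that it probes triplet models but not the radiative vertex of the minimal multi-doublet models. They noted that $F$ might be brought within reach by adding more and more doublets, but expected the $T$ parameter and the diphoton rate to limit this option. No result for general $N$ was given there, and we know of none since.

Here we extend that analysis to every number of doublets. We derive the scalar-loop amplitude for arbitrary masses, mixings and CP phases, and prove a bound on it that is independent of $N$. This identifies spectra that no number of doublets can make visible. We then give explicit models whose $|F|$ is up to three times the largest earlier value and above the discovery threshold. We perform no new simulation and do not lower the experimental threshold itself. All event yields are taken from Ref.~\cite{HELHC}.

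Three ingredients come from earlier work. Kanemura and Mura~\cite{KanemuraMura} gave the Goldstone boson amplitude for $N=2$. Moretti, Rojas and Yagyu~\cite{Moretti} used an inert doublet with a custodially symmetric spectrum, and offset its contribution to $S$ by a positive $T$. That multiplets add in quadrature in a coupled-channel unitarity bound is familiar from Ref.~\cite{Hally}.

Section~\ref{model} sets up the framework, and section~\ref{limits} states our assumptions and the collider thresholds. The amplitude, the bound and the models are derived in section~\ref{loop}. They are compared with the VBF sensitivity in section~\ref{compare}, and section~\ref{summary} concludes.

\section{Theoretical framework}\label{model}

The coupling $F$ is normalised through
\begin{equation}
{\cal L}=gM_WF\,H^+W^-_\mu Z^\mu+{\rm h.c.}\label{vertex}
\end{equation}
We write $M\equiv M_{H^+}$. For $M\gg M_Z$, the decay $H^+\to W^+Z$ and VBF production are dominated by longitudinal bosons. Their amplitude from Eq.~(\ref{vertex}) has modulus $c_W|F|M^2/v$, where $v=246$ GeV and $c_W=0.881$. A loop generates other Lorentz structures too, so we define its $F$ as the pointlike coupling with the same longitudinal amplitude. The equivalence theorem~\cite{LQT,Chanowitz} then gives
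\begin{equation}
|F|=\frac{v\,|\cA|}{c_WM^2},\label{FA}
\end{equation}
where $\cA$ is the amplitude for $H^+\to G^+G^0$ at vanishing gauge couplings. We consider the scalar loops throughout.\footnote{The gauge couplings are sent to zero at fixed $N$. If $H^+$ couples to $(t,b)$ with strength $A_{tb}$, the quark loop adds an $N$-independent term of order $0.01A_{tb}$ to $F$~\cite{Asakawa}.}

It is convenient to regard each doublet as a real four-vector. Then $SU(2)_L$ is generated by real antisymmetric matrices obeying
\begin{equation}
t_a^2=-1,\qquad t_2t_3=-t_3t_2=t_1\quad\mbox{and cyclic}.
\end{equation}
Hypercharge is generated by an antisymmetric $J$ with $J^2=-1$ and $[J,t_a]=0$. Let $e_0$ be the vacuum direction and $e_a=t_ae_0$, with $Je_0=e_3$. Components 0 and 3 are neutral, while 1 and 2 are charged. In the Higgs basis, the doublet carrying the vacuum expectation value is
\begin{equation}
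\phi=q\,e_0,\qquad q=v+h+\pi_at_a,
\end{equation}
with $G^+=(\pi_1+i\pi_2)/\sqrt2$ and $G^0=\pi_3$. The other $4(N-1)$ real fields form a vector $\chi$.

In the alignment limit no term of the potential is linear in $\chi$. The most general renormalisable potential is then
\begin{equation}
V=\frac{\lambda_h}{4}(|\phi|^2-v^2)^2+\frac12\chi^T\cM(\phi)\chi+V_{\phi\chi^3}+V_{\chi^4},\label{V}
\end{equation}
where $\lambda_h=M_h^2/2v^2=0.1291$ and the subscripts give the field content of the remaining quartic terms. Since $q/|\phi|$ belongs to $SU(2)_L$, gauge invariance requires
\begin{equation}
\cM(\phi)=\cM_0+qXq^T,\qquad[\cM_0,t_a]=0,
\end{equation}
with constant symmetric $\cM_0$ and $X$. The squared-mass matrix is $\cM=\cM_0+v^2X$. Its eigenvalues are $m_i^2$, and the smallest is $m^2$. Define
\begin{equation}
\cT[Z]=t_2Zt_3+t_3Zt_2,
\end{equation}
which vanishes if $Z$ commutes with the $t_a$. The coefficients of $\pi_a$ and $\pi_2\pi_3$ in $\cM(\phi)$ are then, respectively,
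\begin{equation}
\Gamma_a=\frac{[t_a,\cM]}{v},\qquad K=-\frac{\cT[\cM]}{v^2}.\label{GK}
\end{equation}

Below the $\chi\chi$ thresholds there is no absorptive part, so the phase of $H^+=(H_1+iH_2)/\sqrt2$ can be chosen to make $\cA$ real. The effective vertex is then $\cA\,(H_1\pi_1+H_2\pi_2)\pi_3$. It suffices to compute $H\to\pi_2\pi_3$ for $H\equiv H_2$, whose cubic couplings we denote by
\begin{equation}
\Lambda_{ij}=\frac{\partial^3V}{\partial H\,\partial\chi_i\,\partial\chi_j}.
\end{equation}
For real matrices we use $\langle Y,Z\rangle=\Tr Y^TZ$ and $\|Z\|^2=\langle Z,Z\rangle$.

\section{Analysis strategy and existing limits}\label{limits}

We make two assumptions besides alignment. The first is
\begin{equation}
r\equiv\frac{M^2}{4m^2}\le1.\label{gap}
\end{equation}
This closes the tree-level decays $H^+\to\chi\chi$, which would otherwise compete with the loop-induced $W^+Z$ mode.

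The second is the usual tree-level unitarity condition~\cite{LQT}. Two-particle states correspond to symmetric matrices $Z$ on the space of all $4N$ fields. At high energy the $s$-wave matrix is $-\cV/16\pi$, where $(\cV Z)_{ij}=\frac12V_{ijkl}Z_{kl}$ and $V_{ijkl}$ is the fourth derivative of $V$. Requiring $|{\rm Re}\,a_0|\le1/2$ for every eigenvalue means
\begin{equation}
\|\cV Z\|\le8\pi\|Z\|\quad\mbox{for all }Z.\label{unit}
\end{equation}

The lowest values of $|F|$ in Ref.~\cite{HELHC} are reached in the channel $pp\to H^\pm jj\to W^\pm Zjj$ with three leptons. Table~\ref{t:thr} lists the signal and background yields of its multivariate analysis, quoted for $|F|^2\,{\rm BR}(H^+\to W^+Z)=0.064$. The signal scales with this product. Setting the branching ratio to one and using the significance $\sqrt{2[(N_S+N_B)\ln(1+N_S/N_B)-N_S]}$~\cite{Cowan} gives the thresholds in the last two columns. They include statistical errors only.

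\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|}\hline
$M$ (GeV)&$N_S$&$N_B$&$|F|$ for $2\sigma$&$|F|$ for $5\sigma$\\\hline
200&3506&3632&0.047&0.075\\
300&1955&1152&0.047&0.075\\
500&1179&329&0.045&0.072\\
1000&311&15&0.042&0.069\\\hline
\end{tabular}
\caption{HE-LHC yields at 15 ab$^{-1}$ from Ref.~\cite{HELHC}, and the thresholds they imply for ${\rm BR}(H^+\to W^+Z)=1$.}\label{t:thr}
\end{table}

For comparison, ATLAS excludes $\sin\theta_H$ above 0.10--0.36 in the GM model for masses of 200--1500 GeV~\cite{ATLASVBF}. Since $|F|=\sin\theta_H/c_W$ in that model, this search is sensitive to $|F|\gtrsim0.11$ at best.

\section{One-loop analysis}\label{loop}

\subsection{The $H^+\to G^+G^0$ amplitude}

For $\tau\ge0$, let
\begin{equation}
R=(\cM+\tau)^{-1},\qquad\widetilde R=t_2Rt_2^{-1},\qquad y_{ij}=\frac{M^2\tau}{(m_i^2+\tau)(m_j^2+\tau)},
\end{equation}
and
\begin{equation}
\omega(y)=-\frac{\ln(1-y)}{y}-1=\sum_{k\ge1}\frac{y^k}{k+1}.
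\end{equation}
Eq.~(\ref{gap}) ensures $0\le y_{ij}\le1$. We shall show that, in the mass basis,
\begin{equation}
\cA=-\frac{1}{32\pi^2}\int_0^\infty d\tau\,\tau\sum_{i,j}\Lambda_{ij}\,\big(\widetilde RK\widetilde R\big)_{ij}\,\omega(y_{ij}).\label{master}
\end{equation}

\emph{Zero momentum.} Let $U$ be any $SU(2)_L$-invariant function of the fields, $z_0=ve_0$ the vacuum, and $x$ any direction in field space. For $u=\exp(\theta_at_a)$, invariance gives $U'(uz_0)\cdot ux=U'(z_0)\cdot x$. The expansion of $u$ has no $\theta_2\theta_3$ term because $t_2$ and $t_3$ anticommute. The coefficients of $\theta_a$ and $\theta_2\theta_3$ therefore give
\begin{subequations}
\begin{align}
U''(t_az_0,x)&=-U'\cdot t_ax,\\
U'''(t_2z_0,t_3z_0,x)&=-U''(t_2z_0,t_3x)-U''(t_3z_0,t_2x)=U'\cdot\{t_2,t_3\}x=0.
\end{align}
\end{subequations}
So no field couples to $\pi_2\pi_3$ at the tree level or through a counterterm. Taking $U$ to be the one-loop effective potential shows that the one-particle irreducible (1PI) amplitude vanishes at zero momentum.

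\emph{Diagrams.} We cancel the tadpoles by counterterms. A reducible diagram then contains either a tree-level coupling to $\pi_2\pi_3$ or a $\chi$--$\pi$ mixing at $p^2=0$. The first vanishes as just shown, and the second by Goldstone's theorem.

In Eq.~(\ref{V}), only $V_{\phi\chi^3}$ is odd under $\chi\to-\chi$, so it must supply a vertex. Such a vertex has three $\chi$ legs, and only two can be internal in a one-loop 1PI diagram. It is therefore the vertex at which $H$ enters, and the loop contains only $\chi$ fields.

Two bubble diagrams carry the momentum of a single Goldstone boson. They do not depend on $s=(p_2+p_3)^2$, where $p_2^2=p_3^2=0$. The third bubble and the two triangles follow from expanding $\frac12\Tr\ln(-\partial^2+\cM(\phi)+H\Lambda)$. With a Euclidean loop momentum $\ell$ and $\tau=\ell^2$, they give
\begin{equation}
-\frac{1}{32\pi^2}\int d\tau\,\tau\sum_{i,j}\Lambda_{ij}\big[K-\Gamma_2R\Gamma_3-\Gamma_3R\Gamma_2\big]_{ij}\;
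\overline{\frac{1}{[(\ell+p_2)^2+m_i^2][(\ell-p_3)^2+m_j^2]}},\label{raw}
\end{equation}
where the bar is the average over directions of $\ell$.

\emph{Angular average.} For null $p_2$ and $p_3$, only contractions of one with the other survive. In four dimensions,
\begin{equation}
\overline{(2\ell\cdot p_2)^k(2\ell\cdot p_3)^l}=\delta_{kl}\,\frac{(2\tau\,p_2\cdot p_3)^k}{k+1},\qquad2p_2\cdot p_3=-s.
\end{equation}
We expand the propagators at small $s$, sum the series and continue to $s=M^2$. The average in Eq.~(\ref{raw}) becomes
\begin{equation}
\frac{1+\omega(y_{ij})}{(m_i^2+\tau)(m_j^2+\tau)}.\label{avg}
\end{equation}
Since the full amplitude vanishes at zero momentum, the term 1 in the numerator cancels against the two $s$-independent bubbles. What remains is finite.

\emph{Matrix algebra.} In Eq.~(\ref{GK}) we may replace $\cM$ by $R^{-1}$. This gives
\begin{equation}
v^2\Gamma_2R\Gamma_3=t_1R^{-1}+R^{-1}t_1-t_2R^{-1}t_3-R^{-1}t_2Rt_3R^{-1}.
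\end{equation}
The first two terms change sign under $2\leftrightarrow3$, so
\begin{equation}
v^2\big[K-\Gamma_2R\Gamma_3-\Gamma_3R\Gamma_2\big]=R^{-1}\,\cT[R]\,R^{-1}.
\end{equation}
The outer factors cancel the denominator of Eq.~(\ref{avg}). Finally, $\cT[Z]=t_2[Z,t_1]t_2$ and $[R,t_1]=-R[\cM,t_1]R$. Hence $\cT[R]=v^2\widetilde RK\widetilde R$, which establishes Eq.~(\ref{master}).

\subsection{A bound independent of $N$}

With $\sin^2\theta=r$ and $0<\theta\le\pi/2$, define
\begin{equation}
b(r)=-\int_0^1dz\,\ln[1-4rz(1-z)]=2-2\theta\cot\theta.
\end{equation}
This function increases with $r$, from $2r/3$ at small $r$ to $b(1)=2$. Our general result is that \emph{for every $N$ and every potential (\ref{V}) obeying Eqs.~(\ref{gap}) and (\ref{unit})},
\begin{equation}
|F|\le\frac{3\sqrt3}{2}\,\frac{v^2\,b(r)}{c_WM^2}\le\Big(\frac{598~{\rm GeV}}{M}\Big)^2.\label{bound}
\end{equation}

To prove it, let $e_H$ be the unit vector along $H$. Consider the orthonormal two-particle states
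\begin{equation}
Z_1=\frac{e_0e_H^T+e_He_0^T}{\sqrt2},\qquad Z_2=\frac{e_2e_3^T+e_3e_2^T}{\sqrt2},
\end{equation}
where $e_0$, $e_2$ and $e_3$ lie in the doublet $\phi$. Doublets admit no cubic invariant, so $\Lambda$ is $v$ times a quartic coupling. The $\chi\chi$ blocks of $\cV Z_1$ and $\cV Z_2$ are therefore $\Lambda/(\sqrt2v)$ and $K/\sqrt2$. By Eq.~(\ref{unit}), the matrices $\hat\Lambda=\Lambda/(8\sqrt2\pi v)$ and $\hat K=K/(8\sqrt2\pi)$ satisfy
\begin{equation}
\|x_1\hat\Lambda+x_2\hat K\|^2\le x_1^2+x_2^2\quad\mbox{for all real }x_1,x_2.\label{gram}
\end{equation}

Next fix $\tau$ and put $y_0=M^2\tau/(m^2+\tau)^2$. Define two self-adjoint maps on matrices,
\begin{equation}
(PZ)_{ij}=\frac{\omega(y_{ij})}{\omega(y_0)}Z_{ij},\qquad QZ=(m^2+\tau)^2\,\widetilde RZ\widetilde R.
\end{equation}
Both have their spectrum in $[0,1]$. For $P$ this holds because $y_{ij}\le y_0$ and $\omega$ is increasing. For $Q$ it holds because $\widetilde R$ has the same eigenvalues as $R$. We claim that
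\begin{equation}
|\langle P\hat\Lambda,Q\hat K\rangle|\le\frac{3\sqrt3}{8}.\label{PQ}
\end{equation}

By Eq.~(\ref{gram}), the identity minus the Gram matrix of $(\hat\Lambda,\hat K)$ is positive semidefinite. We can thus make the two vectors orthonormal by appending two components to each, on which we let $P$ and $Q$ vanish. Since $2P-1$ and $2Q-1$ have norm at most one, we may write $2P\hat\Lambda=\hat\Lambda+w$ and $2Q\hat K=\hat K+w'$ with $\|w\|,\|w'\|\le1$. Setting $\langle\hat K,w'\rangle=\cos\vartheta$ with $0\le\vartheta\le\pi$, we find
\begin{equation}
4|\langle P\hat\Lambda,Q\hat K\rangle|=|\langle\hat\Lambda,w'\rangle+\langle w,\hat K+w'\rangle|\le\sin\vartheta+2\cos\frac\vartheta2.
\end{equation}
The right side has its maximum $3\sqrt3/2$ at $\vartheta=\pi/3$, which proves Eq.~(\ref{PQ}).

Inserting this in Eq.~(\ref{master}) and substituting $z=m^2/(m^2+\tau)$, we obtain
\begin{equation}
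|\cA|\le\frac{128\pi^2v}{32\pi^2}\,\frac{3\sqrt3}{8}\int d\nu,\qquad
d\nu=\frac{1-z}{z}\,\omega\big(4rz(1-z)\big)\,dz,\quad0<z<1.\label{nu}
\end{equation}
Termwise integration shows that $\int d\nu$ and $b(r)$ both equal $\sum_{k\ge1}(4r)^k(k-1)!\,k!/(2k+1)!$. With Eq.~(\ref{FA}), this proves Eq.~(\ref{bound}).

Two special cases will be useful.
\begin{itemize}
\item If $H^+$ is the lightest new scalar, then $r=1/4$ and $b=2-\pi/\sqrt3$, so that
\begin{equation}
|F|\le(183~{\rm GeV}/M)^2.\label{lightest}
\end{equation}
\item Suppose that some of the doublets do not mix with the others, as is the case for inert or coloured ones. Then $\widetilde RK\widetilde R$ is block diagonal and Eq.~(\ref{master}) is a sum over blocks. The proof applies to each block, so its contribution obeys Eq.~(\ref{bound}) with $m$ equal to the lightest mass in that block.
\end{itemize}

\subsection{A family of models with $n$ inert doublets}

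Take $N=n+2$, with doublets $\phi$, $\psi$ and $\eta_1,\dots,\eta_n$. The $H^+$ of interest belongs to $\psi$, and only $\phi$ couples to fermions. Let $\Sigma=\sum_k\eta_k\eta_k^T$, and let $\Sigma^\circ$ be its traceless part. Let $B$ be the symmetric traceless part of $(J\phi)\psi^T$, so that $\|B\|^2=\frac12|\phi|^2|\psi|^2+\frac14(J\phi\cdot\psi)^2$. We choose the gauge-invariant potential
\begin{align}
V={}&\frac{\lambda_h}{4}\big(|\phi|^2-v^2-\xi\,\Tr\Sigma\big)^2+\frac{\mu^2}{2}|\psi|^2+\frac{m^2}{2}\Tr\Sigma+\frac\lambda2\,\phi^T\Sigma\phi+\frac{a'}{4}(\phi\cdot\psi)^2\nonumber\\
&+a\|B\|^2+\beta\langle B,\Sigma^\circ\rangle+\frac c4\|\Sigma^\circ\|^2,\label{family}
\end{align}
with non-negative parameters and $a'\le a$. If
\begin{equation}
\beta^2\le ac,\label{stab}
\end{equation}
the second line is non-negative by the Cauchy-Schwarz inequality. Then $V\ge0$ everywhere, and the electroweak vacuum, at which $V=0$, is a global minimum.

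The masses in $\psi$ are
\begin{equation}
M^2=\mu^2+av^2,\qquad M_{\psi_3}^2=M^2+\tfrac12av^2,\qquad M_{\psi_0}^2=M^2+\tfrac12a'v^2.
\end{equation}
In each $\eta_k$, components 1, 2 and 3 have mass $m$, and component 0 has squared mass $m^2(1+\delta)$ with $\delta=\lambda v^2/m^2$. This spectrum is custodially symmetric, so the inert doublets do not contribute to $T$ at one loop for any $n$.

Put $\Omega=8\pi$. Appendix~\ref{app} shows that Eq.~(\ref{unit}) holds if the following conditions are met with positive denominators:
\begin{subequations}\label{cond}
\begin{align}
6\lambda_h+\frac{25a^2}{\Omega}+\frac{n(\lambda-4\lambda_h\xi)^2}{\Omega-\frac92c-(4n+2)\lambda_h\xi^2}&\le\Omega,\label{c1}\\
(n+\tfrac12)c+2\lambda_h\xi^2+\frac{n\lambda^2}{\Omega-2\lambda_h-a^2/\Omega}+\frac{2n\beta^2}{\Omega-3a}&\le\Omega,\label{c2}\\
|5\lambda-2\lambda_h\xi|+\frac{9\beta^2}{4\Omega}\le\Omega,\qquad\lambda+2\lambda_h\xi+\frac{81\beta^2}{4\Omega}&\le\Omega.\label{c3}
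\end{align}
\end{subequations}

\emph{The coupling.} For $H=\psi_2$, the only non-zero entries of $\Lambda$ are $\Lambda_{23}=\Lambda_{32}=\beta v$ within each $\eta_k$. There $K_{23}=K_{32}=\lambda$, and $t_2$ exchanges components $0\leftrightarrow2$ and $1\leftrightarrow3$ up to signs. Eq.~(\ref{master}) becomes
\begin{equation}
|F|=\frac{n\beta\lambda}{16\pi^2}\,\frac{v^2}{c_WM^2}\,\cI,\qquad\cI=\int\frac{d\nu}{1+\delta z}.\label{Ffam}
\end{equation}

This expression can be checked against two known results. First, as $r\to0$,
\begin{equation}
\frac{\delta\,\cI}{4r}\to\frac{(1+\delta)^2\ln(1+\delta)}{2\delta^2}-\frac1{2\delta}-\frac34,
\end{equation}
which is the loop function in Eq.~(38) of Ref.~\cite{Moretti} at argument $1/(1+\delta)$. Second, for $m=M$ and $n\beta\to|{\rm Im}\,Z_7|$, it agrees with Eq.~(32) of Ref.~\cite{KanemuraMura} at $m_{H_3}=m_{H^\pm}$.

The integral $\cI$ has a lower bound in closed form. The symmetry of $\omega(4rz(1-z))$ under $z\to1-z$ gives the moments
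\begin{equation}
b_1=\int z\,d\nu=\frac{\theta^2}{2r}-\frac12,\qquad b_2=\int z^2d\nu=\frac{b}{4r}-\frac16,\qquad\int z^3d\nu=\frac{b_2}{2}.
\end{equation}
The Cauchy-Schwarz inequality $[\int(1-z)\,d\nu]^2\le\cI\int(1-z)^2(1+\delta z)\,d\nu$ then yields
\begin{equation}
\cI\ge\frac{(b-b_1)^2}{b-2b_1+b_2+\delta\,(b_1-\frac32b_2)}.\label{Ilow}
\end{equation}

\emph{Large $n$.} Let $n\to\infty$ with $\sqrt n\lambda$ and $\sqrt n\beta$ fixed, so that $\delta\to0$ and $\cI\to b$. Eqs.~(\ref{cond}) hold at large $n$ for $a=c=\xi=0$, $n\lambda^2=\Omega(\Omega-2\lambda_h)/2$ and $n\beta^2=\Omega^2/4$. Then
\begin{equation}
|F|\to\sqrt{2-\frac{\lambda_h}{2\pi}}\;\frac{v^2b(r)}{c_WM^2}>1.40\,\frac{v^2b(r)}{c_WM^2}.
\end{equation}
Under its own assumptions, Eq.~(\ref{bound}) thus has the correct dependence on $M$ and $m$, and its coefficient 2.60 cannot be lowered below 1.40.

That choice violates Eq.~(\ref{stab}). A stable one is $a=3.5$, $\xi=0$, $nc=8.9$, $\sqrt n\lambda=17$ and $\sqrt n\beta=5.5$, which is available for $M\ge461$ GeV. It satisfies Eqs.~(\ref{stab}) and (\ref{cond}) at large $n$ and gives the coefficient 0.59.

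\emph{Other decays.} A large $F$ is useful only if $H^+\to W^+h$ and $H^+\to t\bar b$ are not induced at the same order. All one-loop 1PI terms with a single $\psi$ and no external $\eta$ come from $\beta(J\phi)^T\Sigma^\circ\psi$, with $\Sigma^\circ$ averaged in the background $\phi$. This average is covariant under the $SO(3)$ that fixes $e_0$. To first order in the fields it therefore has $\Sigma^\circ_{0a}\propto\pi_a$ and $\Sigma^\circ_{ab}=\delta_{ab}[\sigma_0+\sigma_1(p^2)h]$, and $\Sigma^\circ_{ab}$ has no $h\pi$ term.

The vertices $H^+G^-$ and $H^+G^-h$ consequently occur only in the combination
\begin{equation}
\beta\,[\sigma_0+\sigma_1(p^2)h]\,\big[(v+h)\psi_3+\pi_2\psi_1-\pi_1\psi_2\big].
\end{equation}
The counterterms $J\phi\cdot\psi$ and $|\phi|^2J\phi\cdot\psi$ shift $\sigma_0$ and $\sigma_1$. Cancelling the tadpole sets $\sigma_0=0$, and imposing alignment on shell sets $\sigma_1(M_h^2)=0$. This removes $H^+\to W^+h$, as well as the $H^+$--$G^+$ mixing that would induce $H^+\to t\bar b$. The $W^+\gamma$ mode is of higher order in the gauge couplings. So $W^+Z$ is the only two-body decay at the order considered.

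\section{Comparing with the VBF sensitivity}\label{compare}

We take the VBF rate to be that of the pointlike vertex with the same $F$. This neglects the dependence of the loop on the virtualities of the fusing bosons, an effect of relative order $M_Z^2/m^2$.

We begin with what cannot be seen. If a 1 TeV $H^+$ is the lightest new scalar, Eq.~(\ref{lightest}) gives $|F|<0.034$. This is below the $2\sigma$ threshold for every $N$. For inert doublets, equating the first bound in Eq.~(\ref{bound}) to the thresholds of Table~\ref{t:thr} gives the masses in Table~\ref{t:mass}. An inert sector lying above 0.74 TeV cannot by itself produce a $5\sigma$ signal at any of the four masses, however many doublets it has. Above 0.91 TeV it cannot produce a $2\sigma$ signal.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|}\hline
$M$ (GeV)&200&300&500&1000\\\hline
$m$ for $5\sigma$ (TeV)&0.63&0.64&0.66&0.74\\
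$m$ for $2\sigma$ (TeV)&0.80&0.80&0.83&0.91\\\hline
\end{tabular}
\caption{Mass of the lightest inert scalar above which the inert contribution to $|F|$ is below the HE-LHC threshold for all $N$.}\label{t:mass}
\end{table}

Lighter inert doublets can be seen. In Eq.~(\ref{family}) we fix
\begin{equation}
M=500~{\rm GeV},\quad m=255~{\rm GeV},\quad\lambda=4.7,\quad a=4,\quad\xi=1.\label{common}
\end{equation}
Then $b=1.4483$, $b_1=0.4798$, $b_2=0.2100$ and $\delta=4.374$. Eqs.~(\ref{Ffam}) and (\ref{Ilow}) give $\cI\ge0.660$ and $|F|\ge5.40\times10^{-3}\,n\beta$. Table~\ref{t:bp} lists five benchmark points (BPs), all of which satisfy Eqs.~(\ref{stab}) and (\ref{cond}).

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}\hline
&$N$&$c$&$\beta$&$a'$&Unitarity&$S$&$T$&$\mu_{\gamma\gamma}$&$|F|\ge$&Significance\\\hline
BP1&3&4.8&4.38&1&24.96&0.04&0.06&0.91&0.023&0.6\\
BP2&4&4.3&4.14&2&24.78&0.07&0.11&0.93&0.044&2.0\\
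BP3&5&3.7&3.84&2&24.56&0.10&0.11&0.94&0.062&3.8\\
BP4&6&3.0&3.46&3&24.70&0.13&0.16&0.95&0.074&5.4\\
BP5&8&1.9&2.75&4&24.99&0.19&0.21&0.97&0.089&7.6\\\hline
\end{tabular}
\caption{Benchmarks with the common parameters of Eq.~(\ref{common}). The unitarity column gives the largest left side in Eqs.~(\ref{cond}), to be compared with $8\pi=25.13$. The last column rescales the 500 GeV yields of Table~\ref{t:thr} with the one-loop $F$.}\label{t:bp}
\end{table}

BP1 has three doublets, and its $|F|$ is of the size found in earlier work. Four doublets reach $2\sigma$ and six reach $5\sigma$. At the same masses, the stable large-$n$ sequence of section~\ref{loop} tends to $|F|>0.23$.

The oblique parameters in the table follow from the standard expressions for heavy doublets~\cite{BHR}:
\begin{subequations}
\begin{align}
S&=\frac1{2\pi}\int_0^1dx\,x(1-x)\Big[n\ln(1+\delta x)+\ln\frac{xM_{\psi_0}^2+(1-x)M_{\psi_3}^2}{M^2}\Big],\\
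T&=\frac{f(M^2,M_{\psi_0}^2)+f(M^2,M_{\psi_3}^2)-f(M_{\psi_0}^2,M_{\psi_3}^2)}{16\pi^2\alpha v^2},
\end{align}
\end{subequations}
where $f(x,y)=\frac{x+y}2-\frac{xy}{x-y}\ln\frac xy$ and $\alpha=1/128$. Ref.~\cite{ThreeHDM} imposes $S=0.05\pm0.08$ and $T=0.09\pm0.07$ with correlation 0.92. All five points have $\chi^2<3.2$ with respect to this fit and lie inside its 95\% region. The fit of Ref.~\cite{PDG} prefers a smaller $S$ and would disfavour BP4 and BP5. In this family it is $S$ that limits the number of doublets.

For the diphoton rate, each heavy charged scalar adds $\frac13\,\partial\ln m_i^2/\partial\ln|\phi|^2$ to the SM amplitude of about $-6.5$~\cite{Shifman}. Thus
\begin{equation}
\mu_{\gamma\gamma}\simeq\Big[1-\frac{v^2}{19.5}\Big(\frac a{M^2}-\frac{n\lambda_h\xi}{m^2}\Big)\Big]^2.
\end{equation}
BP4 and BP5 lie within two standard deviations of both the ATLAS value $1.04^{+0.10}_{-0.09}$ and the CMS value $1.12\pm0.09$~\cite{diphoton}. The usual flavour bounds do not apply, since $H^+$ is fermiophobic. We have not examined direct searches for the other scalars or the cosmology of the inert ones.

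The benchmarks are close to the unitarity limit and to the $\eta\eta$ threshold, so two-loop effects can be sizeable. One such effect, enhanced near threshold, is the residue of the $H^+$ propagator,
\begin{equation}
Z_H^{-1}=1+\frac{n\beta^2v^2}{64\pi^2m^2}\,\frac{db}{dr}.
\end{equation}
This equals 1.45 for BP4 and 1.42 for BP5. Multiplying $F$ by $\sqrt{Z_H}$ lowers their significances to about 3.8 and 5.4, so BP5 stays above the discovery threshold. We have not computed the remaining two-loop terms.

\section{Summary and conclusions}\label{summary}

We have studied the radiative $H^\pm W^\mp Z$ vertex for an arbitrary number of doublets, at one loop, in the alignment limit and at leading order in the gauge couplings. The main results are as follows.

\begin{itemize}
\item The scalar-loop amplitude is the single integral in Eq.~(\ref{master}).

\item If no new scalar is lighter than $M_{H^+}/2$, unitarity bounds $|F|$ by $C\,v^2b(r)/(c_WM_{H^+}^2)$ for all $N$. The best constant satisfies $1.40<C\le3\sqrt3/2$. We have not determined its exact value, or how far vacuum stability lowers it.

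\item The negative conclusion of Ref.~\cite{HELHC} extends to every $N$ for sufficiently heavy spectra. Inert doublets above 0.74 TeV cannot by themselves give a $5\sigma$ VBF signal at any of the masses studied there.

\item For lighter spectra the radiative vertex can be within reach. Stable and unitary models with six and eight doublets have one-loop couplings $|F|\ge0.074$ and 0.089, against a discovery threshold of 0.072.
\end{itemize}

A $W^\pm Z$ resonance found at the HE-LHC with $|F|$ near 0.08 would therefore not by itself establish a scalar multiplet larger than a doublet.

\appendix
\section{Unitarity conditions}\label{app}

The form $\langle Z,\cV Z\rangle$ is four times the sum of Wick contractions of the quartic potential, with $Z$ as the propagator. Denote the $4\times4$ blocks of $Z$ by
\begin{equation}
A=Z_{\phi\phi},\quad D=Z_{\psi\psi},\quad E=Z_{\phi\psi},\quad Y_k=Z_{\phi\eta_k},\quad W_k=Z_{\psi\eta_k},\quad Z_{kl}=Z_{\eta_k\eta_l},
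\end{equation}
and let $G=\sum_kZ_{kk}$. For Eq.~(\ref{family}),
\begin{align}
\langle Z,\cV Z\rangle={}&\lambda_h\Big[(\Tr A-\xi\Tr G)^2+2\|A\|^2+2\xi^2\sum_{k,l}\|Z_{kl}\|^2-4\xi\sum_k\|Y_k\|^2\Big]\nonumber\\
&+2\lambda\Big[\langle A,G\rangle+\sum_k\big((\Tr Y_k)^2+\Tr Y_k^2\big)\Big]+2a\Tr A\,\Tr D+4a\|E\|^2\nonumber\\
&+a\big[\langle JAJ^T,D\rangle+(\Tr JE)^2+\Tr(JEJE)\big]+a'\big[\langle A,D\rangle+(\Tr E)^2+\Tr E^2\big]\nonumber\\
&+4\beta\Big[\langle JE,G^\circ\rangle+\sum_k\big(\Tr JY_k\,\Tr W_k+\Tr(JY_kW_k)-\tfrac12\langle JY_k,W_k\rangle\big)\Big]\nonumber\\
&+c\Big[\|G^\circ\|^2+\sum_{k,l}\big((\Tr Z_{kl})^2+\Tr Z_{kl}^2-\tfrac12\|Z_{kl}\|^2\big)\Big].
\end{align}
The blocks $E$, $Y_k$ and $W_k$ count twice in $\|Z\|^2$, and the flavour-singlet part of $Z_{kl}$ has squared norm $\|G\|^2/n$. The operator $\cV$ splits into five sectors.

\begin{enumerate}
\item For $A$, $D$ and $G$ proportional to the identity, the matrix in the normalised basis is
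\begin{equation}
\begin{pmatrix}6\lambda_h&\frac12(9a+a')&\sqrt n(\lambda-4\lambda_h\xi)\\
\frac12(9a+a')&0&0\\
\sqrt n(\lambda-4\lambda_h\xi)&0&\frac92c+(4n+2)\lambda_h\xi^2\end{pmatrix}.
\end{equation}

\item Let $A$, $D$, $JE$ and $G$ be proportional to one symmetric traceless matrix $L$ with $JLJ^T=jL$ and $j=\pm1$. The matrix is
\begin{equation}
\begin{pmatrix}2\lambda_h&\frac12(ja+a')&0&\sqrt n\lambda\\
\frac12(ja+a')&0&0&0\\
0&0&\frac12(5a-ja')&\sqrt{2n}\beta\\
\sqrt n\lambda&0&\sqrt{2n}\beta&(n+\frac12)c+2\lambda_h\xi^2\end{pmatrix}.
\end{equation}

\item The remaining $\phi\psi$ states have eigenvalues $\frac12(9a-a')$, $\frac12(3a+5a')$ and $\frac12(3a\pm a')$.

\item The $\eta\eta$ states that are not flavour singlets have eigenvalues $2\lambda_h\xi^2$ plus one of $\frac92c$, $\frac12c$ and $-\frac32c$.

\item Expand $Y_k$ and $W_k$ in the matrices $1$, $t_a$, $J_b$ and $t_aJ_b$, where the $J_b$ generate $SU(2)_R$ and $J_3=J$. Each is symmetric or antisymmetric, and multiplication by $J$ permutes them up to signs. This gives $2\times2$ blocks with diagonal entries $(p-2\lambda_h\xi,0)$ and off-diagonal entry $p'$. For $Y_k\propto1$ one has $p=5\lambda$ and $|p'|=\frac32\beta$. Otherwise $|p|=\lambda$ and $|p'|\le\frac92\beta$.
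\end{enumerate}

The operator norm of a symmetric matrix cannot decrease when its entries are replaced by upper bounds on their moduli. Using $a'\le a$, we bound the $a$-dependent entries in sectors 1 and 2 by $5a$, $a$ and $3a$. The resulting matrices have non-negative entries, so their norms are their largest eigenvalues. Requiring $\Omega$ minus each matrix to be positive semidefinite and taking Schur complements gives Eqs.~(\ref{c1}) and (\ref{c2}).

Eq.~(\ref{c1}) with a positive denominator also implies $5a<\Omega$ and $\frac92c+2\lambda_h\xi^2<\Omega$, which covers sectors 3 and 4. A block in sector 5 has norm at most $\Omega$ when $|p-2\lambda_h\xi|+p'^2/\Omega\le\Omega$, and this follows from Eq.~(\ref{c3}).

\end{document}
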